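\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Compactness for the weighted Yamabe problem]{Compactness and non-compactness for the weighted Yamabe problem and Perelman's entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed $n$-dimensional Riemannian manifold. The weighted Yamabe problem depends on a parameter $m\in[0,\infty]$. It is the Yamabe problem for $m=0$, and it asks for the critical points of Perelman's entropy for $m=\infty$. We prove that, if $m\ge1$ and $2m+n>6$, its solutions form a compact set on every manifold of positive type whose weighted Weyl tensor has no zeros. For $m=\infty$ the estimate is explicit, and we show that without the curvature assumption compactness fails in every dimension $n\ge3$.
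\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $0<m<\infty$. In \cite{Ca1} J.~Case posed a Yamabe type problem for the smooth metric measure space $(M,g,v^m dV_g)$. The problem is invariant under $(g,v)\mapsto(\sigma^2g,\sigma v)$ for positive functions $\sigma$, so we always take $v\equiv1$. Set
\[
N=m+n,\qquad L_g=-\Delta_g+\frac{N-2}{4(N-1)}R_g ,
\]
where $R_g$ is the scalar curvature. One looks for the positive critical points of the quotient
\[
Q(w)=\frac{\left(\int_M wL_gw\right)\left(\int_M w^{\frac{2(N-1)}{N-2}}\right)^{\frac{2m}{n}}}{\left(\int_M w^{\frac{2N}{N-2}}\right)^{\frac{2m+n-2}{n}}}.
\]
For $m=0$ this is the Yamabe quotient. On $\R^n$ its infimum gives the sharp Gagliardo--Nirenberg inequality of Del Pino and Dolbeault \cite{DD}. We say that $(M,g)$ is of \emph{positive type} if $L_g>0$. In this case every positive critical point, multiplied by a suitable constant, solves for some $\kappa>0$
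\begin{equation}\label{eq:P}
\left\{\begin{aligned}
&L_gw=\frac{(N-2)\kappa}{2}\Big(Nw^{\frac{N+2}{N-2}}-mw^{\frac{N}{N-2}}\Big),\quad w>0,\\
&\int_M wL_gw=\frac{n(N-2)^2\kappa}{4(N-1)}\int_M w^{\frac{2(N-1)}{N-2}} .
\end{aligned}\right.
\end{equation}
Both $w$ and $\kappa$ are unknown.

For $m=\infty$ the quotient is replaced by Perelman's entropy \cite{Pe},
\[
\mathcal W(w,\tau)=\int_M\Big(\tau\big(4|\nabla w|^2+R_gw^2\big)-w^2\log w^2\Big)-\frac n2\log(4\pi\tau)-n,
\]
defined for $\int_Mw^2=1$ and $\tau>0$. Positive type now means $\lambda(g)>0$, where $\lambda(g)$ is the first eigenvalue of $-4\Delta_g+R_g$. The critical points with respect to both variables solve, for some constant $a$,
\begin{equation}\label{eq:Pinf}
\left\{\begin{aligned}
&\tau(-4\Delta_gw+R_gw)=w\log w^2+aw,\quad w>0,\quad \int_Mw^2=1,\\
&\tau\int_M\big(4|\nabla w|^2+R_gw^2\big)=\frac n2 .
\end{aligned}\right.
\end{equation}

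Case \cite{Ca1} proved that $Q$ has a minimizer when its infimum is below the Euclidean one, and also whenever $m$ is an integer. Some non integer values of $m$ are treated by Mu\~noz Posso \cite{MP}. For $m=\infty$ and $\lambda(g)>0$ a minimizer exists and realizes Perelman's $\nu$-entropy.

For $m=0$, Schoen \cite{Sc} conjectured that the set of all solutions is compact, except on the round sphere. After the works of Li and Zhu \cite{LZhu}, Druet \cite{Dr}, Marques \cite{Ma}, and Li and Zhang \cite{LZ}, this was proved for $n\le24$ by Khuri, Marques and Schoen \cite{KMS}, by means of the positive mass theorem. Brendle \cite{Br2} and Brendle and Marques \cite{BM} showed that it is false for $n\ge25$. In every dimension $n\ge6$, compactness holds if the Weyl tensor has no zeros \cite{LZ,Ma}. For $m>0$ we know of no result, positive or negative, on the compactness of the full set of solutions.

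Here we study this question. The relevant curvature is the weighted Weyl tensor (see \cite{Ca2})
\[
W_m=\Rm-\frac1{N-2}\Big(\Ric-\frac{R_g}{2(N-1)}\,g\Big)\wedge g,\qquad W_\infty=\Rm .
\]
For $m>1$ it vanishes exactly where $\Rm$ does. For $m=1$ it vanishes exactly at the points where all sectional curvatures are equal. Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $1\le m\le\infty$ and $2m+n>6$. Suppose that $(M,g)$ is of positive type and that $W_m(x)\ne0$ for every $x\in M$. Then, given $0<\alpha<1$, there is $C>0$ such that every solution of \eqref{eq:P}, or of \eqref{eq:Pinf} if $m=\infty$, satisfies
\[
C^{-1}\le w\le C,\qquad \|w\|_{C^{2,\alpha}(M)}\le C,
\]
and $C^{-1}\le\kappa\le C$, respectively $C^{-1}\le\tau\le C$.
\end{thm}

No bound on the energy is assumed. If $m>1$ and $2m+n>6$, the theorem covers every metric of positive scalar curvature. So, unlike in the Yamabe problem, there is no counterexample near the round sphere, however large $n$ is. For $n\ge3$ the condition on $W_m$ holds for an open dense set of metrics, by jet transversality.

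For Perelman's entropy we obtain an explicit estimate, which involves neither the injectivity radius nor the volume.

\begin{thm}\label{thm:explicit}
Let $K=\max_M\big(|\Rm|+|\nabla\Rm|^{2/3}\big)$. Every solution of \eqref{eq:Pinf} satisfies
\[
\int_M|\Rm|^2w^2\le C(n)\,K^{5/2}\tau^{1/2}.
\]
\end{thm}

Some assumption on the curvature is needed. For $m=1$ this is seen on the unit sphere, where $w=(\kappa+\sqrt{\kappa^2-2\kappa}\,x_{n+1})^{-\frac{n-1}2}$ solves \eqref{eq:P} for every $\kappa\ge2$. For $m=\infty$, the analogue of Schoen's conjecture fails already in dimension three.

\begin{thm}\label{thm:example}
For every $n\ge3$ there is a smooth rotationally symmetric metric $g$ on $\mathbb S^n$, with $\lambda(g)>0$, for which \eqref{eq:Pinf} has solutions $(w_j,\tau_j)$ with $\tau_j\to0$ and $\|\nabla w_j\|_{L^2}\to\infty$.
\end{thm}

We do not decide what happens when $0<m<1$ or $2m+n\le6$. We also leave open whether zeros of $W_m$ can produce blow up when $1<m<\infty$, or when $m=\infty$ and $n=2$.

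For fixed $\kappa$ the equation in \eqref{eq:P} is subcritical, so compactness can be lost only if $\kappa\to\infty$. The number of peaks is then not bounded a priori, and we make no attempt to isolate them. We turn the integral condition in \eqref{eq:P} into a global identity of Pohozaev--Obata type; identities of this kind go back to Obata \cite{Ob} and, in the weighted setting, to \cite{Ca1,Pe}. We then pass to the limit on the tangent bundle, using the gradient of the solution as the blow up variable. The sign of the limit is found with an explicit correction term built from the curvature (Lemma \ref{lem:corr}). For the Yamabe equation, curvature corrections of the bubble were introduced in \cite{HV,Br1,KMS}. No positive mass theorem is used here.

Section \ref{sec:prel} fixes the notation and introduces the correction term. Section \ref{sec:est} contains the a priori estimates, and Section \ref{sec:poho} the integral identity. In Section \ref{sec:sign} we determine the sign of its terms, deduce that $W_m$ vanishes where solutions concentrate, and prove Theorem \ref{thm:explicit}. Theorems \ref{thm:main} and \ref{thm:example} are proved in Sections \ref{sec:proof} and \ref{sec:example}.

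\section{Preliminaries and notations}\label{sec:prel}

\begin{nota}
Tensors are written in orthonormal frames, repeated indices are summed, and $\Delta=\dv\nabla$. We write $R=R_g$. The components $R_{acbd}$ of $\Rm$ are normalized by $\Ric_{ab}=R_{acbc}$, so that
\begin{equation}\label{eq:ricci}
\nabla_c\nabla_a\nabla_bu-\nabla_a\nabla_c\nabla_bu=-R_{acbd}\nabla_du .
\end{equation}
For an algebraic curvature tensor $Z$ we set $(\ric Z)_{ab}=Z_{acbc}$. The Kulkarni--Nomizu product is
\[
(A\wedge B)_{acbd}=A_{ab}B_{cd}+A_{cd}B_{ab}-A_{ad}B_{cb}-A_{cb}B_{ad}.
\]
The Euclidean metric is $\delta$. For $m<\infty$ and a symmetric $2$-tensor $S$ we put
\[
\widehat S=S-\frac{\tr S}{N}\,g .
\]
Since $(\tr S)^2\le n|S|^2$, we have $\langle\widehat S,S\rangle\ge\frac mN|S|^2$. In particular $S\mapsto\widehat S$ is invertible. Positive constants $c,C$ never depend on the solution.
\end{nota}

Let $m<\infty$ and write $w=u^{-\frac{N-2}2}$. The equation in \eqref{eq:P} becomes
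\begin{equation}\label{eq:u}
2u\Delta u-N|\nabla u|^2+2m\kappa u+\frac{R}{N-1}u^2=2N\kappa .
\end{equation}
We associate to a solution the tensor and the probability measure
\begin{equation}\label{eq:S}
S=\nabla^2u-\kappa g+\frac{u}{N-2}\Ric,\qquad d\nu=\frac{u^{1-N}dV_g}{\int_Mu^{1-N}dV_g}.
\end{equation}
An integration by parts gives
\[
\int_MwL_gw=\frac{(N-2)^2}{4(N-1)}\int_Mu^{1-N}\Big(\Delta u+\frac{Ru}{N-2}\Big).
\]
Hence the second line of \eqref{eq:P} says that
\begin{equation}\label{eq:trace}
\int_M\tr S\,d\nu=0 .
\end{equation}

For $m=\infty$ we write $w^2=(4\pi\tau)^{-n/2}e^{-f}$ and set
\[
S=\widehat S=\nabla^2f-\frac{g}{2\tau}+\Ric,\qquad d\nu=w^2dV_g .
\]
The first line of \eqref{eq:Pinf} says that $2\Delta f-|\nabla f|^2+R+f/\tau$ is constant. Since $\int\Delta f\,d\nu=\int|\nabla f|^2d\nu$, the second line is again \eqref{eq:trace}.

In the rest of this section $m<\infty$ and $2m+n>6$; in particular $N>3$. On $\R^n$ the model solution of \eqref{eq:u}, with $\kappa=1$, is
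\[
U(y)=1+\tfrac12|y|^2 .
\]
Let $\gamma$ be the probability measure proportional to $U^{1-N}dy$. The condition $2m+n>6$ means exactly that $U\in L^2(\gamma)$. Integrating by parts we get
\begin{equation}\label{eq:J}
\int Uy_cy_d\,d\gamma=J\delta_{cd},\qquad J:=\frac1{N-3}\int U^2d\gamma .
\end{equation}
Let $\mathcal H$ be the Hilbert space of symmetric tensor fields in $L^2(\gamma)$, with scalar product $(S,S')=\int\langle\widehat S,S'\rangle\,d\gamma$. We consider the closed subspace
\[
\mathcal K=\big\{S\in\mathcal H:\ \partial_a(U^{1-N}\widehat S_{ab})=0\text{ in the sense of distributions}\big\}.
\]
To a constant algebraic curvature tensor $Z$ we associate the \emph{correction term} $\Gamma^Z\in\mathcal H$, defined by
\begin{equation}\label{eq:Gamma}
\widehat{\Gamma^Z}_{ab}=(N-2)Z_{acbd}\,y_cy_d-U(\ric Z)_{ab}=-U^{N-1}\partial_c\big(U^{2-N}Z_{acbd}\,y_d\big).
\end{equation}
The proof of the next lemma is postponed to the appendix.

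\begin{lem}\label{lem:corr}
The following hold.
\begin{enumerate}
\item The map $Z\mapsto\Gamma^Z$ is injective and takes values in $\mathcal K$.
\item $(\Gamma^Z,UA)=J\langle\ric Z,A\rangle$ for every constant symmetric matrix $A$.
\item If $A$ is the Ricci tensor of an algebraic curvature tensor, there is $Z$ such that $UA-\Gamma^Z$ is orthogonal to $\mathcal K$.
\end{enumerate}
\end{lem}

\section{Blow up estimates}\label{sec:est}

In this section $m<\infty$, the manifold is of positive type, and $(w,\kappa)$ is any solution of \eqref{eq:P}.

\begin{lem}\label{lem:first}
We have $\kappa\ge c$, $\ c\le\min_Mu<N/m$, and $|\nabla u|\le C\kappa^{1/2}u$.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:GS}
\max_Mw^{\frac4{N-2}}\le C(1+\kappa^{-1}).
\end{equation}
Otherwise there are solutions for which $M_i=\max w_i\to\infty$ and $\kappa_iM_i^{4/(N-2)}\to\infty$. Rescale $w_i/M_i$ around a maximum point at the scale $(\kappa_iM_i^{4/(N-2)})^{-1/2}$. In the limit we find a positive solution of
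\[
-\Delta w=\tfrac{N(N-2)}2w^{\frac{N+2}{N-2}}\quad\text{in }\R^n .
\]
For $n\ge3$ the exponent is below $\frac{n+2}{n-2}$, and no positive solution exists by the Liouville theorem of Gidas and Spruck \cite{GS}. For $n=2$ positive superharmonic functions are constant. This proves \eqref{eq:GS}.

By the positivity of $L_g$, the second line of \eqref{eq:P} and \eqref{eq:GS},
\[
c\int_Mw^2\le\int_MwL_gw\le C\kappa(1+\kappa^{-1})^{1/2}\int_Mw^2 .
\]
So $\kappa\ge c$, and \eqref{eq:GS} gives $u\ge c$. Multiplying the equation by $w$ we get $\int_Mu^{1-N}(N/u-m)>0$, whence $\min u<N/m$.

Finally $\Delta w=Vw$ with $|V|\le C\kappa$. The Harnack inequality and the interior gradient estimate, on balls of radius $c\kappa^{-1/2}$, give $|\nabla w|\le C\kappa^{1/2}w$.
\end{proof}

\begin{prop}\label{prop:moment}
If $2m+n>6$, there is $s>2$ such that $\int_Mu^s\,d\nu\le C$.
\end{prop}

\begin{proof}
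The set $\Omega=\{u\le2N/m\}$ is not empty, by Lemma \ref{lem:first}. We show that
\begin{equation}\label{eq:KO}
u(x)\ge c\kappa\,d(x,\Omega)^2 .
\end{equation}
Let $x\notin\Omega$, and let $\rho$ be the minimum of $d(x,\Omega)$ and half the injectivity radius. On $B(x,\rho)$ put $\zeta=(\rho^2-d(x,\cdot)^2)^2$. At a maximum point of $\zeta/u$ we have $\nabla u/u=\nabla\zeta/\zeta$ and $\Delta u/u\ge\Delta\zeta/\zeta$. There, dividing \eqref{eq:u} by $u^2$ and using $u\ge2N/m$,
\[
\frac{m\kappa}{u}\le-2\frac{\Delta\zeta}{\zeta}+N\frac{|\nabla\zeta|^2}{\zeta^2}+C\le\frac{C\rho^2}{\zeta}.
\]
Thus $\rho^4/u(x)\le C\rho^2/\kappa$. Since $\rho\ge c\,d(x,\Omega)$, we obtain \eqref{eq:KO}.

Now let $z_1,\dots,z_k$ be a maximal $\kappa^{-1/2}$-separated subset of $\Omega$. By Lemma \ref{lem:first}, $u\le C$ on the disjoint balls $B(z_j,\kappa^{-1/2}/2)$. Hence
\[
\int_Mu^{1-N}\ge ck\kappa^{-n/2}.
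\]
By \eqref{eq:KO} and $u\ge c$, we also have $u\ge c\big(1+\kappa\min_jd(\cdot,z_j)^2\big)$. Choose $s>2$ with $2(N-1-s)>n$, which is possible since $2m+n>6$. Then
\[
\int_Mu^{1+s-N}\le C\sum_{j=1}^k\int_M\big(1+\kappa\,d(\cdot,z_j)^2\big)^{1+s-N}\le Ck\kappa^{-n/2}.
\]
The unknown number $k$ cancels in the quotient of the two integrals.
\end{proof}

\section{A Pohozaev--Obata identity}\label{sec:poho}

\begin{prop}\label{prop:poho}
Let $0<m\le\infty$. For every solution and every smooth vector field $X$,
\begin{equation}\label{eq:div}
\int_M\langle\widehat S,\nabla X\rangle\,d\nu=0 .
\end{equation}
If $m<\infty$, then moreover
\begin{equation}\label{eq:poho}
\int_M\Big\langle\widehat S,\;S-\frac{u}{N-2}\Ric\Big\rangle\,d\nu=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $m<\infty$. From $\dv\nabla^2u=\nabla\Delta u+\Ric(\nabla u)$ and $\dv\Ric=\frac12\nabla R$ we get
\begin{align*}
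\dv\widehat S&=\frac{N-1}N\nabla\Delta u+\frac{N-1}{N-2}\Ric(\nabla u)+\frac{u\nabla R}{2N}-\frac{R\nabla u}{N(N-2)},\\
\widehat S(\nabla u)&=\frac12\nabla|\nabla u|^2+\frac{u\,\Ric(\nabla u)}{N-2}-\frac1N\Big(\Delta u+m\kappa+\frac{Ru}{N-2}\Big)\nabla u .
\end{align*}
Therefore
\[
u\dv\widehat S-(N-1)\widehat S(\nabla u)=\frac{N-1}{2N}\,\nabla\Big(2u\Delta u-N|\nabla u|^2+2m\kappa u+\frac{Ru^2}{N-1}\Big),
\]
which vanishes by \eqref{eq:u}. So $\dv(u^{1-N}\widehat S)=0$, and \eqref{eq:div} follows. Now take $X=\nabla u$. We have $\nabla X=S-\frac u{N-2}\Ric+\kappa g$, and $\tr\widehat S=\frac mN\tr S$ has mean zero by \eqref{eq:trace}. This gives \eqref{eq:poho}.

For $m=\infty$ the same computation yields
\[
\dv S-S(\nabla f)=\tfrac12\nabla\big(2\Delta f-|\nabla f|^2+R+f/\tau\big)=0 .\qedhere
\]
\end{proof}

\section{Sign estimates and vanishing of the weighted Weyl tensor}\label{sec:sign}

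We begin with the Euclidean counterpart of the integral in \eqref{eq:poho}.

\begin{prop}\label{prop:sign}
Let $1\le m<\infty$ and $2m+n>6$. Let $\Rm$ be an algebraic curvature tensor on $\R^n$, with Ricci tensor $\Ric$ and weighted Weyl tensor $W_m$. Suppose that $S\in\mathcal K$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:codazzi}
\partial_cS_{ab}-\partial_aS_{cb}=-R_{acbd}\,y_d+\frac{y_c\Ric_{ab}-y_a\Ric_{cb}}{N-2}.
\end{equation}
Then
\[
\Big(S,\;S-\frac{U}{N-2}\Ric\Big)\ge c(m,n)\,|W_m|^2,\qquad c(m,n)>0 .
\]
\end{prop}

\begin{proof}
Test \eqref{eq:codazzi} against $U^{2-N}Z_{acbd}y_d$, which is antisymmetric in $a,c$. A cut off at infinity is harmless, because $S$ and $U$ are in $L^2(\gamma)$. By \eqref{eq:Gamma} and \eqref{eq:J},
\begin{equation}\label{eq:alpha}
\begin{aligned}
(\Gamma^Z,S)&=\int UZ_{acbd}\,y_d\Big(-\frac12R_{acbe}y_e+\frac{y_c\Ric_{ab}}{N-2}\Big)d\gamma\\
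&=J\Big(-\frac12\langle Z,\Rm\rangle+\frac{\langle\ric Z,\Ric\rangle}{N-2}\Big).
\end{aligned}
\end{equation}
Let $\Gamma^{Z_0}$ be the orthogonal projection of $S$ on the space of all correction terms. By Lemma \ref{lem:corr}(3), choose $Z_1$ such that $\frac U{N-2}\Ric-\Gamma^{Z_1}$ is orthogonal to $\mathcal K$. Then
\begin{equation}\label{eq:proj}
\Big(S,S-\frac U{N-2}\Ric\Big)=(S,S-\Gamma^{Z_1})\ge(\Gamma^{Z_0},\Gamma^{Z_0}-\Gamma^{Z_1}).
\end{equation}
By \eqref{eq:alpha} and Lemma \ref{lem:corr}(1),(2), for every $Z$,
\begin{equation}\label{eq:diff}
(\Gamma^Z,\Gamma^{Z_0}-\Gamma^{Z_1})=-\frac J2\langle Z,\Rm\rangle .
\end{equation}

It remains to compute $Z_0$. Write $\Rm=\Rm_1+\Rm_2+\Rm_3$, where the summands are the Weyl, the trace-free Ricci and the scalar parts. Some of them are absent if $n\le3$. The corresponding spaces are inequivalent irreducible representations of $O(n)$. The quadratic form $(\Gamma^Z,\Gamma^Z)$ is $O(n)$-invariant and, by Lemma \ref{lem:corr}(1), positive definite. So it is diagonal with respect to this decomposition, and on the $j$-th space it equals $q_j|Z|^2$ with $q_j>0$.

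On the three spaces, $|\ric Z|^2/|Z|^2$ equals $0$, $\frac{n-2}4$ and $\frac{n-1}2$ respectively. Thus \eqref{eq:alpha} gives
\[
Z_0=-\frac J2\sum_j\frac{\theta_j}{q_j}\Rm_j,\qquad \theta_1=1,\quad\theta_2=1-\frac{n-2}{2(N-2)},\quad\theta_3=\frac{m-1}{N-2}.
\]
By \eqref{eq:diff}, the right hand side of \eqref{eq:proj} equals $\frac{J^2}4\sum_j\frac{\theta_j}{q_j}|\Rm_j|^2$. On the other hand,
\[
W_m=\Rm_1+\frac m{N-2}\Rm_2+\frac{m(m-1)}{(N-1)(N-2)}\Rm_3 .
\]
Since $\theta_1,\theta_2>0$, and $\theta_3>0$ unless $m=1$, the claim follows.
\end{proof}

\begin{prop}\label{prop:weyl}
Let $1\le m<\infty$, $2m+n>6$, and let $(M,g)$ be of positive type. Let $(w_i,\kappa_i)$ be solutions of \eqref{eq:P} with $\kappa_i\to\infty$, and suppose that the measures $\nu_i$ converge weakly to $\mu$. Then $W_m=0$ on the support of $\mu$.
\end{prop}

\begin{proof}
We often omit the index $i$, and we pass to subsequences freely.

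\emph{Step 1. The limit on the tangent bundle.} By \eqref{eq:poho}, the Cauchy--Schwarz inequality and Proposition \ref{prop:moment},
\[
\int_M|S|^2d\nu\le C .
\]
Consider the vector field $y=\kappa^{-1/2}\nabla u$. It satisfies
\begin{equation}\label{eq:E}
\kappa^{-1/2}\nabla y=g+E,\qquad E=\frac1\kappa\Big(S-\frac{u\,\Ric}{N-2}\Big),\qquad\int_M|E|^2d\nu\to0 .
\end{equation}
Dividing \eqref{eq:u} by $\kappa$ we find
\[
2N\big(u-U(y)\big)=-2u\tr E-\frac{Ru^2}{(N-1)\kappa},
\]
so that
\begin{equation}\label{eq:uU}
\int_M|u-U(y)|\,d\nu\to0 .
\end{equation}

We regard $y_i$ as a map $M\to TM$ and push $\nu_i$ forward by it. As $|y|\le Cu$ by Lemma \ref{lem:first}, these measures are tight. They converge to a probability measure $\bar\nu$ on $TM$, whose projection on $M$ is $\mu$.

Call \emph{test field} a smooth compactly supported map $\Phi$ which assigns to $(x,y)\in TM$ a tensor at $x$. We use the weak compactness of bounded sequences in $L^2$ with respect to varying measures \cite[Theorem 5.4.4]{AGS}. It gives a field of symmetric tensors $\Sigma\in L^2(\bar\nu)$ such that, for every test field $\Phi$,
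\begin{gather}
\int_M\langle S_i,\Phi(x,y_i(x))\rangle\,d\nu_i\to\int_{TM}\langle\Sigma,\Phi\rangle\,d\bar\nu,\label{eq:weak}\\
\int_{TM}\langle\widehat\Sigma,\Sigma\rangle\,d\bar\nu\le\liminf_i\int_M\langle\widehat S_i,S_i\rangle\,d\nu_i .\label{eq:lsc}
\end{gather}

\emph{Step 2. The limit equations.} Let $\Phi$ be a test field, evaluated along $y$, and let $\partial_c$ denote differentiation in the fiber. By the chain rule, \eqref{eq:E}, \eqref{eq:uU} and $u\ge c$, the two differences
\begin{equation}\label{eq:chain}
\kappa^{-1/2}\nabla_c\Phi-\partial_c\Phi,\qquad
\kappa^{-1/2}u^{N-1}\nabla_c\big(u^{1-N}\Phi\big)-U^{N-1}\partial_c\big(U^{1-N}\Phi\big)
\end{equation}
have $L^2(\nu_i)$ norm tending to zero. We apply this three times.

First, the divergence theorem gives $\int_Mu^{N-1}\dv(u^{1-N}Y)\,d\nu=0$ for every test vector field $Y$. Hence
\[
\int_{TM}U^{N-1}\partial_c\big(U^{1-N}Y_c\big)\,d\bar\nu=0 .
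\]
Disintegrate $\bar\nu$ with respect to $\mu$, with fiber measures $\bar\nu_x$. Using a countable dense family of test fields we see that, for $\mu$-a.e.\ $x$, the distribution $U^{N-1}\bar\nu_x$ has zero gradient on $T_xM$. Therefore $\bar\nu_x=\gamma$.

Second, \eqref{eq:div} and \eqref{eq:weak} give $\int_{TM}\widehat\Sigma_{ab}\,\partial_aY_b\,d\bar\nu=0$. So $\Sigma(x,\cdot)\in\mathcal K$ for $\mu$-a.e.\ $x$.

Third, by \eqref{eq:ricci} and \eqref{eq:S},
\[
\kappa^{-1/2}(\nabla_cS_{ab}-\nabla_aS_{cb})=-R_{acbd}\,y_d+\frac{y_c\Ric_{ab}-y_a\Ric_{cb}}{N-2}+O(\kappa^{-1/2}u).
\]
Multiply by a test field $\Phi_{cab}$ and integrate by parts with respect to $\nu$. Passing to the limit by \eqref{eq:weak} and \eqref{eq:chain}, we find that $\Sigma(x,\cdot)$ satisfies \eqref{eq:codazzi}, with $\Rm=\Rm(x)$, for $\mu$-a.e.\ $x$.

\emph{Step 3. Conclusion.} We claim that
\begin{equation}\label{eq:lin}
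\int_Mu\langle\widehat S,\Ric\rangle\,d\nu\to\int_{TM}U\langle\widehat\Sigma,\Ric\rangle\,d\bar\nu .
\end{equation}
Insert a cut off $\chi(|y|/L)$, with $\chi=1$ on $[0,1]$. By \eqref{eq:uU} and Proposition \ref{prop:moment}, the $L^2(\nu_i)$ norm of $(u-U)\chi$ tends to zero. So the truncated integrals converge, by \eqref{eq:weak}. Where $|y|>L$ we have $u\ge cL$. Hence the remaining part of the left hand side is at most $CL^{1-s/2}$, uniformly in $i$. The remaining part of the right hand side also tends to zero as $L\to\infty$, since $U\in L^2(\bar\nu)$. This proves \eqref{eq:lin}.

From \eqref{eq:poho}, \eqref{eq:lsc}, \eqref{eq:lin} and Proposition \ref{prop:sign} we obtain
\[
0\ge\int_M\Big(\Sigma(x,\cdot),\;\Sigma(x,\cdot)-\frac U{N-2}\Ric(x)\Big)d\mu(x)\ge c\int_M|W_m|^2d\mu .\qedhere
\]
\end{proof}

For $m=\infty$ the correction can be made directly on $M$, and no limit is needed.

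\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By scaling we may assume $K=1$. We may also assume that $\tau$ is smaller than a dimensional constant, since otherwise the claim is trivial. In this proof $C$ depends only on $n$, and $\|\cdot\|$ is the norm of $L^2(\nu)$. By the second line of \eqref{eq:Pinf},
\[
\|\nabla f\|\le C\tau^{-1/2}.
\]

We use \eqref{eq:div} with the corrected vector field $X=\nabla f+2\tau\Ric(\nabla f)$. Since $\nabla^2f=\frac g{2\tau}+S-\Ric$, the terms $\pm\Ric$ cancel in $\nabla X$, and
\[
\nabla X=\frac g{2\tau}+S+O\big(\tau(|S|+1+|\nabla f|)\big).
\]
By \eqref{eq:trace} we get $\|S\|^2\le C\tau\|S\|\,(\|S\|+1+\|\nabla f\|)$. Hence
\[
\|S\|\le C\tau^{1/2},\qquad\|\nabla^2f\|\le C\tau^{-1}.
\]
Moreover
\[
\int|\nabla f|^4d\nu=\int\dv(|\nabla f|^2\nabla f)\,d\nu\le C\|\nabla^2f\|\,\big\||\nabla f|^2\big\|,
\]
so that $\big\||\nabla f|^2\big\|\le C\tau^{-1}$.

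Put $\Psi_{acb}=R_{acbd}\nabla_df$. By \eqref{eq:ricci}, $|\Psi|^2=-2\Psi_{acb}\nabla_c(S-\Ric)_{ab}$. Integrating by parts the term which contains $S$, we obtain
\[
\|\Psi\|^2\le C\|S\|\Big(\|\nabla f\|+\|\nabla^2f\|+\big\||\nabla f|^2\big\|\Big)+C\|\nabla f\|\le C\tau^{-1/2}.
\]
On the other hand, let $B_{de}=R_{acbd}R_{acbe}$. Then
\[
\|\Psi\|^2=\int\dv\big(B(\nabla f)\big)\,d\nu=\frac1{2\tau}\int|\Rm|^2d\nu+O\big(1+\|S\|+\|\nabla f\|\big).
\]
Comparing the last two formulas gives $\int|\Rm|^2d\nu\le C\tau^{1/2}$.
\end{proof}

\section{Proof of the compactness result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m<\infty$. If $\kappa$ were unbounded, Proposition \ref{prop:weyl} would give a probability measure supported in the empty set $\{W_m=0\}$. So $\kappa\le C$. By Lemma \ref{lem:first} we have $\kappa\ge c$, $c\le\min u\le C$ and $|\nabla\log u|\le C$. Hence $C^{-1}\le w\le C$, and elliptic estimates give the bound in $C^{2,\alpha}$.

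Let $m=\infty$. Theorem \ref{thm:explicit} and the second line of \eqref{eq:Pinf} give
\[
c(n)\frac{\min_M|\Rm|^4}{K^5}\le\tau\le\frac n{2\lambda(g)} .
\]
The same line then shows that the solutions are bounded in $H^1(M)$. In particular the constants $a=\frac n2-\int_Mw^2\log w^2$ are bounded. As $|w\log w^2|\le C_\varepsilon(1+w^{1+\varepsilon})$ for all $\varepsilon>0$, the usual bootstrap bounds $w$ in $C^{2,\alpha}(M)$.

Every $C^2$ limit of solutions is a nonnegative solution of the equation with $\int_Mw^2=1$. It is positive by V\'azquez's strong maximum principle \cite{Va}, which applies to the absorption term $w|\log w|$ because $\int_0\frac{dt}{t|\log t|^{1/2}}=\infty$. This yields $w\ge C^{-1}$.
\end{proof}

\section{A non compact example}\label{sec:example}

Let $n\ge3$. We perturb a metric that is flat near a point, at a sequence of shrinking scales, as was done for the Yamabe problem in \cite{AM,Br2}. Here all the perturbations have the same center.

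Fix $D>4$ and a smooth concave function $\phi_0$ on $[0,D]$ with $\phi_0(D-r)=\phi_0(r)$ and $\phi_0(r)=r$ on $[0,2]$. The metric $g_0=dr^2+\phi_0^2g_{\mathbb S^{n-1}}$ on $\mathbb S^n$ has nonnegative scalar curvature, not identically zero. So $\lambda(g_0)>0$.

Let $\gamma_\tau$ be the probability density on $(0,\infty)$ proportional to $r^{n-1}e^{-r^2/4\tau}$. We use the same symbol for the corresponding measure. Choose $b\in C_c^\infty((1,2))$ which oscillates fast enough to have
\[
c_0:=(n-1)\int_0^\infty\Big(b'^2-2(n-2)\frac{b^2}{r^2}\Big)\gamma_1\,dr>0 .
\]
We set
\[
\ell_k=2^{-k^2},\qquad\varepsilon_k=2^{-k^3},\qquad\beta(r)=\sum_{k\ge k_0}\varepsilon_k\,b(r/\ell_k),
\]
and
\[
g=dr^2+\phi^2g_{\mathbb S^{n-1}},\qquad\phi=\phi_0e^\beta .
\]
Since $\varepsilon_k\ell_k^{-l}\to0$ for every $l$, the metric $g$ is smooth, and it tends to $g_0$ in $C^\infty$ as $k_0\to\infty$. We fix $k_0$ so large that $\lambda(g)>0$, $|\beta|\le\frac14$, and $\beta=0$ for $r\ge1$.

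For a smooth radial function $w$ with $\int w^2dV_g=1$, let $p=|\mathbb S^{n-1}|\phi^{n-1}w^2$ be the density of $w^2dV_g$ in the variable $r$. We have
\[
R=-2(n-1)\frac{\phi''}{\phi}+(n-1)(n-2)\frac{1-\phi'^2}{\phi^2},
\]
and an integration by parts gives
\begin{equation}\label{eq:1D}
\begin{aligned}
\mathcal W(w,\tau)={}&\int\Big[\tau\frac{p'^2}{p^2}+\tau(n-1)\frac{n-2-\phi'^2}{\phi^2}-\log p+(n-1)\log\phi\Big]p\,dr\\
&+\log|\mathbb S^{n-1}|-\frac n2\log(4\pi\tau)-n .
\end{aligned}
\end{equation}
For $\phi=r$ this is the deficit in the Gaussian logarithmic Sobolev inequality,
\[
\mathcal D=\tau\int\big((\log\rho)'\big)^2p\,dr-\int p\log\rho\,dr,\qquad\rho=p/\gamma_\tau .
\]
Hence, if $w$ is supported in $\{r<2\}$,
\begin{equation}\label{eq:split}
\mathcal W(w,\tau)=\mathcal D+\int(\Upsilon_1+\Upsilon_2)\,p\,dr,
\end{equation}
where
\begin{align*}
\Upsilon_1&=(n-1)\Big(\beta-2\tau(n-2)\frac{\beta}{r^2}-2\tau\frac{\beta'}r\Big)=-\frac{2\tau(n-1)}{\gamma_\tau}\Big(\frac{\beta\gamma_\tau}{r}\Big)',\\
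\Upsilon_2&=(n-1)\tau\Big((n-2)\frac{e^{-2\beta}-1+2\beta}{r^2}-\beta'^2\Big).
\end{align*}

The next lemma rests on the mass transport proof of the logarithmic Sobolev inequality, due to Cordero-Erausquin \cite{CE}. We put $\Lambda(t)=t-1-\log t$.

\begin{lem}\label{lem:transport}
Let $w$ be as in \eqref{eq:split}. Then
\begin{equation}\label{eq:low}
\mathcal W(w,\tau)\ge\frac{\mathcal D}2-C(n)\int\Big(\beta^2+\tau\frac{\beta^2}{r^2}+\tau\beta'^2\Big)p\,dr .
\end{equation}
Moreover, for $0<\theta<1$ and $0<r_1<r_2\le\infty$,
\begin{equation}\label{eq:mass}
\int_{r_1}^{r_2}p\,dr\le\gamma_\tau\big((\theta r_1,r_2/\theta)\big)+\frac{\mathcal D}{\Lambda(\theta)} .
\end{equation}
\end{lem}

\begin{proof}
We work with the right hand side of \eqref{eq:split}. Replacing $p$ by $(p+\eta\gamma_\tau)/(1+\eta)$ and letting $\eta\to0$, we may assume that $\rho$ is smooth, positive, and constant for $r\ge2$.

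Let $T$ be the increasing map which sends $p\,dr$ to $\gamma_\tau\,dr$, and write $T=r+h$. From $p=\gamma_\tau(T)T'$ we get
\[
\log\rho=\frac{(h\gamma_\tau)'}{\gamma_\tau}-\frac{h^2}{4\tau}-\Lambda(T')-(n-1)\Lambda(T/r).
\]
Multiply by $p$ and integrate the first term by parts. With $\sigma=(\log\rho)'+h/(2\tau)$, this gives
\begin{equation}\label{eq:deficit}
\mathcal D=\int\Big(\tau\sigma^2+\Lambda(T')+(n-1)\Lambda(T/r)\Big)p\,dr .
\end{equation}

The points of $(r_1,r_2)$ where $\theta\le T/r\le1/\theta$ are sent into $(\theta r_1,r_2/\theta)$. At the other points $\Lambda(T/r)\ge\Lambda(\theta)$. So \eqref{eq:mass} follows from \eqref{eq:deficit}.

Next, integrating by parts,
\[
\int\Upsilon_1p\,dr=2\tau(n-1)\int\frac\beta r(\log\rho)'p\,dr=(n-1)\int\Big(2\tau\frac\beta r\sigma-\beta\Big(\frac Tr-1\Big)\Big)p\,dr .
\]
For $|\beta|\le\frac14$ and $t>0$ we have
\[
\beta(t-1)-\tfrac12\Lambda(t)\le-\beta-\tfrac12\log(1-2\beta)\le C\beta^2 .
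\]
We also have $\Upsilon_2\ge-(n-1)\tau\beta'^2$. These facts, Young's inequality and \eqref{eq:deficit} give \eqref{eq:low}.
\end{proof}

Let $\mu(\tau)$ be the infimum of $\mathcal W(w,\tau)$ over the radial functions $w\in H^1(\mathbb S^n)$ with $\int w^2=1$.

\begin{prop}\label{prop:window}
As $j\to\infty$,
\begin{equation}\label{eq:upper}
\mu(\ell_j^2)\le-\big(c_0+o(1)\big)\varepsilon_j^2 .
\end{equation}
Moreover there is $C_1$, independent of $t$, such that for each fixed $t>0$
\begin{equation}\label{eq:lower}
\mu(t\ell_j^2)\ge-\Big(C_1(1+t)\,\gamma_t\big((\tfrac12,4)\big)+o(1)\Big)\varepsilon_j^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\tau=t\ell_j^2$. By the choice of the sequences, for fixed $t$ and $\theta$,
\begin{equation}\label{eq:scales}
\gamma_\tau\big((\theta\ell_{j-1},\infty)\big)\le Ce^{-c\,16^j}=o(\varepsilon_j^2),\qquad\sup_{k>j}\varepsilon_k^2\ell_k^{-2}=o(\varepsilon_j^2).
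\end{equation}
Fix smooth radial functions with $\chi_1^2+\chi_2^2+\chi_3^2=1$, supported respectively in $\{r<2\}$, in $\mathcal B=\{1\le r\le D-1\}$, and in $\{r>D-2\}$.

To prove \eqref{eq:upper}, take $t=1$ and $p$ proportional to $\chi_1^2\gamma_\tau$ in \eqref{eq:split}. Then $\mathcal D=O(e^{-c/\tau})=o(\varepsilon_j^2)$. We have $\int\Upsilon_1p\,dr=0$, because $\rho$ is constant on the support of $\beta$. In $\int\Upsilon_2p\,dr$, the interval $(\ell_j,2\ell_j)$ contributes $-(c_0+o(1))\varepsilon_j^2$, and the rest is $o(\varepsilon_j^2)$ by \eqref{eq:scales}.

To prove \eqref{eq:lower}, it is enough to consider smooth $w$. Write $\chi_lw=a_lw_l$, where $a_l\ge0$ and $\int w_l^2=1$, so that $\sum_la_l^2=1$. We have
\[
\sum_l|\nabla(\chi_lw)|^2=|\nabla w|^2+w^2\sum_l|\nabla\chi_l|^2,\qquad-\sum_la_l^2\log a_l^2\ge0,
\]
and the bounded functions $\sum_l|\nabla\chi_l|^2$ and $\sum_l\chi_l^2\log\chi_l^2$ vanish outside $\mathcal B$. So, for $\tau\le1$,
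\[
\mathcal W(w,\tau)\ge\sum_{l=1}^3a_l^2F_l,\qquad F_l:=\mathcal W(w_l,\tau)-C\int_{\mathcal B}w_l^2 .
\]

On $\mathcal B$ the function $\phi$ is bounded below. By \eqref{eq:1D} and the one dimensional logarithmic Sobolev inequality,
\[
F_2\ge\frac{n-1}2\log\frac1\tau-C,
\]
which is positive for large $j$.

Let $p$ and $\mathcal D$ correspond to $w_1$. In \eqref{eq:low} we separate the terms of $\beta$ with $k<j$, $k=j$ and $k>j$. Using \eqref{eq:scales}, for large $j$ we get
\[
F_1\ge\frac{\mathcal D}2-C\int_{\ell_{j-1}}^\infty p\,dr-C_1(1+t)\varepsilon_j^2\int_{\ell_j}^{2\ell_j}p\,dr-o(\varepsilon_j^2),
\]
with $C$ and $C_1$ independent of $t$. We estimate the first integral by \eqref{eq:mass}, with $\theta$ so small that $C/\Lambda(\theta)\le\frac14$. We estimate the second by \eqref{eq:mass} with $\theta=\frac12$. For large $j$, the multiples of $\mathcal D$ which appear are absorbed by $\mathcal D/2$. By \eqref{eq:scales}, $F_1$ is then bounded below by the right hand side of \eqref{eq:lower}.

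The same argument at the other pole, with $\beta=0$, gives $F_3\ge-o(\varepsilon_j^2)$. This proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The quantity $(1+t)\gamma_t\big((\frac12,4)\big)$ tends to zero as $t\to0$. As $t\to\infty$ it is $O(t^{1-n/2})$, so it tends to zero because $n\ge3$. Choose $t_1<1<t_2$ at which it is smaller than $c_0/(2C_1)$.

We minimize $\mathcal W(w,\tau)$ over the normalized radial functions $w$ and over $\tau\in[t_1\ell_j^2,t_2\ell_j^2]$. The entropy term is subcritical, so the minimum is attained at some $(w_j,\tau_j)$ with $w_j\ge0$; see \cite{Ro}. By Proposition \ref{prop:window}, $\tau_j$ is an interior point of the interval when $j$ is large. Hence $(w_j,\tau_j)$ is critical with respect to $\tau$, which is the second line of \eqref{eq:Pinf}.

Since $g$ is rotationally symmetric, criticality among radial functions gives the equation in \eqref{eq:Pinf}. As in Section \ref{sec:proof}, $w_j$ is positive, and therefore smooth. Finally $\tau_j\to0$, and the second line of \eqref{eq:Pinf} gives $\|\nabla w_j\|_{L^2}\to\infty$.
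\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
(1) By \eqref{eq:Gamma} and the antisymmetry of $Z_{acbd}$ in $a,c$, we have $\partial_a\big(U^{1-N}\widehat{\Gamma^Z}_{ab}\big)=0$. If $\Gamma^Z=0$, evaluating at $y=0$ gives $\ric Z=0$. Then $Z_{acbd}y_cy_d=0$ for all $y$, so $Z=0$.

(2) By \eqref{eq:J},
\[
(\Gamma^Z,UA)=\big((N-2)J-(N-3)J\big)\langle\ric Z,A\rangle .
\]

(3) We write $S\equiv S'$ if $S-S'$ is orthogonal to $\mathcal K$. If $Y$ is a polynomial vector field of degree at most three, then $\sym\partial Y\equiv0$. This follows from the definition of $\mathcal K$ by a cut off, since $|Y|/(1+|y|)\in L^2(\gamma)$. For a constant symmetric matrix $B$ we apply this to the fields $UBy$, $|y|^2By$ and $B(y,y)y$, and we find
\begin{equation}\label{eq:cong}
\sym(y\otimes By)\equiv-UB,\qquad|y|^2B\equiv2UB,\qquad B(y,y)\,\delta\equiv2UB .
\end{equation}

Let $\mathcal A$ be the space of Ricci tensors of algebraic curvature tensors. It consists of all symmetric matrices if $n\ge3$, and of the multiples of $\delta$ if $n=2$. The map $A\mapsto A\wedge\delta$ is injective on $\mathcal A$, and
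\[
(A\wedge\delta)_{acbd}\,y_cy_d=\big(|y|^2A+A(y,y)\,\delta-2\sym(y\otimes Ay)\big)_{ab}.
\]
We also have $\Gamma^Z=\widehat{\Gamma^Z}+\frac1m\big(\tr\widehat{\Gamma^Z}\big)\delta$. Thus, for $A\in\mathcal A$, the field $\Gamma^{A\wedge\delta}$ is a sum of terms of the form $UB$ or of the forms appearing in \eqref{eq:cong}, where each $B\in\mathcal A$ depends linearly on $A$. So there is a linear map $\mathcal L:\mathcal A\to\mathcal A$ such that
\[
\Gamma^{A\wedge\delta}\equiv U\mathcal L(A).
\]
If $\mathcal L(A)=0$, then $\Gamma^{A\wedge\delta}$ belongs both to $\mathcal K$ and to its orthogonal complement, and $A=0$ by (1). Hence $\mathcal L$ is onto, which proves (3).
\end{proof}

\end{document}
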